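\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\real}{\mathbb R}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cpa}{c_{\mathrm{PA}}}
\newcommand{\creg}{c_{\mathrm{reg}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Sharp asymptotics for the modularity of\\ preferential attachment and random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modularity scores how well a network splits into communities, and its value on a random graph tells us how large a score can arise by chance. Prokhorenkova, Pra{\l}at and Raigorodskii conjectured that the preferential attachment graph with $m$ edges per new vertex has modularity of order $1/\sqrt m$. The best upper bound so far was $O(\sqrt{\log m/m})$. We prove the conjecture, with the bound $1.111/\sqrt m$ for every $m\ge2$. We then determine the first-order asymptotics: the modularity is $\cpa/\sqrt m+O((\log m/m)^{2/3})$ for an absolute constant $\cpa$. This constant is the ground state energy of a mean-field spin glass, is given by a formula of Parisi type, and lies between $0.52$ and $0.75$. The same method shows that random $d$-regular graphs have modularity $\creg/\sqrt d+O((\log d/d)^{2/3})$, where $\creg\le 9/8$.
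\end{abstract}

\section{Introduction}

Large networks arising in the social sciences, in biology and on the Web usually contain communities, that is, groups of vertices that are joined to each other more often than to the rest. The standard way to look for them is to maximize the \emph{modularity} of Newman and Girvan~\cite{NG} over partitions of the vertex set. The maximum is taken over exponentially many partitions, so it is positive even for a sparse random graph with no communities built in. To interpret an observed value, one has to know what such a graph would score.

Prokhorenkova, Pra{\l}at and Raigorodskii~\cite{PPR} studied this question for several models, including random $d$-regular graphs $\G_{n,d}$ and the \emph{preferential attachment} graph $G_m^n$ of Barab\'asi and Albert~\cite{BA}. They proved that the modularity $q^*(G_m^n)$ is $\Omega(1/\sqrt m)$ and conjectured that this is the correct order. Rybarczyk and Sulkowska~\cite{RS} came within a factor $\sqrt{\log m}$ of the conjecture. For $\G_{n,d}$ the order $1/\sqrt d$ is known, but it was not known that a leading constant exists (see Section~\ref{sec:previous}).

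In this paper we prove the conjecture and find the leading term in both models. First, we show that for every $m\ge 2$, with probability tending to one,
\[
q^*(G_m^n)\le 1.111/\sqrt m
\]
(Theorem~\ref{thm:explicit}). This improves the earlier upper bounds for all $m\geq 2$. Our main result, Theorem~\ref{thm:PA}, is that there is a constant $\cpa\in[0.52,0.75]$ such that, with probability tending to one,
\[
q^*(G_m^n)=\frac{\cpa}{\sqrt m}+O\Big(\Big(\frac{\log m}{m}\Big)^{2/3}\Big).
\]
Moreover, $\sqrt m\,q^*(G_m^n)\to\cpa$ in probability whenever $m=m(n)\to\infty$, at any rate. Theorem~\ref{thm:reg} is the corresponding result for $\G_{n,d}$ with $d$ fixed. Both constants are ground state energies of a Gaussian model, and Theorem~\ref{thm:parisi} gives a variational formula for them.

The explicit bound comes from a comparison of $G_m^n$ with the pairing model. The asymptotic results rest on the observation that, as edges are revealed one at a time, the unnormalized modularity of a fixed partition is a martingale up to a negligible error. The fluctuations of the edge contribution and of the degree tax partly cancel in this martingale. They were bounded separately in~\cite{RS}, and the logarithm there comes from the fluctuations of the volumes.

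Section~\ref{sec:prelim} contains definitions and earlier results. The Gaussian model is analyzed in Section~\ref{sec:gauss}, and is applied to random regular graphs in Section~\ref{sec:reg} and to preferential attachment in Section~\ref{sec:PA}. Open problems are collected in Section~\ref{sec:discussion}. The variational formula is derived in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Constants implied by $O(\cdot)$ are absolute unless a subscript says otherwise. We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|_1$ for the $\ell_1$ or $L^1$ norm, and $\|\cdot\|$ for the Frobenius norm of a matrix. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Modularity}

Let $G$ be a multigraph on $[n]$ with $N\ge1$ edges; a loop adds two to the degree. A \emph{$k$-colouring} $\sigma$ assigns to each vertex $v$ one of the standard basis vectors, $\sigma_v\in\{e_1,\dots,e_k\}\subset\real^k$. Let $A_1,\dots,A_k$ be its colour classes, some of which may be empty. Its score is
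\[
q_\sigma(G)=\sum_{a=1}^k\left(\frac{e(A_a)}{N}-\frac{\vol(A_a)^2}{4N^2}\right),
\]
where $e(A)$ counts the edges inside $A$ and $\vol(A)$ is the sum of the degrees in $A$. The two parts of the sum are the \emph{edge contribution} and the \emph{degree tax}. Let $q_k^*(G)$ be the largest score of a $k$-colouring. The \emph{modularity} of $G$ is $q^*(G)=q_n^*(G)\in[0,1)$.

The following lemma of Dinh and Thai lets us work with few colours.

\begin{lem}[\cite{DT}]\label{lem:DT}
Let $B$ be an $n\times n$ matrix whose entries sum to zero, and let $B(\sigma)=\sum_{u,v}B_{uv}\ip{\sigma_u}{\sigma_v}$. The maximum of $B(\sigma)$ over $k$-colourings is at least $1-1/k$ times its maximum over all colourings. In particular, $(1-1/k)\,q^*(G)\le q_k^*(G)\le q^*(G)$.
\end{lem}

\begin{proof}
Give each class of an optimal $\sigma$ an independent uniform colour out of $k$. The resulting $\tau$ has $\ex\ip{\tau_u}{\tau_v}=1/k+(1-1/k)\ip{\sigma_u}{\sigma_v}$, so $\ex B(\tau)=(1-1/k)B(\sigma)$. For modularity, take $B$ to be $1/(2N)$ times the difference of the adjacency matrix and $(\deg(u)\deg(v)/2N)_{u,v}$.
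\end{proof}

For a probability vector $w$ on $[n]$, put $p_w(\sigma)=\sum_vw_v\sigma_v$. The next lemma describes the effect of one edge on the score.

\begin{lem}\label{lem:edge}
Let $F'$ be a multigraph with $t$ edges and degree vector $d'$, and let $F$ be obtained from it by deleting an edge $uv$. Let $\eta$ be a probability vector with $\|\eta-d'/2t\|_1\le1/t$, and let $z=p_\eta(\sigma)$. Then
\[
t\,q_\sigma(F')-(t-1)\,q_\sigma(F)=\ip{\sigma_u-z}{\sigma_v-z}+O(1/t),
\]
where the second term on the left is zero if $t=1$.
\end{lem}

\begin{proof}
The case $t=1$ is trivial, so let $t\geq2$. Put $p'=p_{d'/2t}(\sigma)$ and define $p$ in the same way for $F$. Expanding the inner products gives
\[
\sum_{xy\in E(F')}\ip{\sigma_x-z}{\sigma_y-z}=\sum_{xy\in E(F')}\ip{\sigma_x}{\sigma_y}-2t\ip{z}{p'}+t|z|^2=t\,q_\sigma(F')+t|z-p'|^2 .
\]
Subtract the same identity for $F$, and note that $|z-p'|$ and $|z-p|$ are $O(1/t)$.
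\end{proof}

\subsection{Random graph models}

\paragraph{Random $d$-regular graphs.}
For fixed $d\ge3$ and $dn$ even, $\G_{n,d}$ is a uniformly random simple $d$-regular graph on $[n]$. In the \emph{pairing model}, each vertex owns $d$ points and the edges are given by a uniform perfect matching of all $dn$ points. An event that holds a.a.s.\ in the pairing model also holds a.a.s.\ for $\G_{n,d}$; see~\cite{Wormald}.

\paragraph{Preferential attachment.}
We use the model of Bollob\'as and Riordan~\cite{BR}, as do~\cite{PPR,RS}. It has $N=mn$ edges $u_tv_t$, added for $t=1,\dots,N$. Let $d_t\in\real^n$ be the degree vector after $t$ edges, with $d_0=0$, and let $\delta_v$ be the unit mass at $v$. The first endpoint is $u_t=\lceil t/m\rceil$. Given the past, the second endpoint $v_t$ has distribution
\begin{equation}\label{eq:eta}
\eta_t=\frac{d_{t-1}+\delta_{u_t}}{2t-1}.
\end{equation}
The resulting multigraph is $G_m^n$.

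\subsection{Previous results on modularity}\label{sec:previous}

For fixed $m\geq2$, it was shown in~\cite{PPR} that a.a.s.
\begin{equation}\label{eq:old}
q^*(G_m^n)\ge\max\Big\{\frac1m,\ \frac{\ex|\mathrm{Bin}(m,1/2)-m/2|}{m}\Big\}-o(1).
\end{equation}
The second term is asymptotic to $1/\sqrt{2\pi m}\approx0.399/\sqrt m$. A lower bound of the same order, using only the degree sequence, appears in~\cite{AKS}. In the other direction, the value $15/16$ given in~\cite{PPR} relies on an expansion estimate that had been announced without proof, as explained in~\cite{MRSS}. McDiarmid, Rybarczyk, Skerman and Sulkowska~\cite{MRSS} proved the a.a.s.\ bound $0.92383$ for all $m\ge2$. For $m\ge960$ the best bound is that of~\cite{RS}, which is $(3\sqrt{2\log2}+o_m(1))\sqrt{\log m/m}$.

For regular graphs, a.a.s.\ $q^*(\G_{n,d})\le2/\sqrt d$~\cite{MS,PPR}, and first moment arguments give better numerical bounds for small $d$~\cite{MS,PPR,LM}. McDiarmid and Skerman~\cite{MS} deduced from the work of Dembo, Montanari and Sen~\cite{DMS} on bisections that a.a.s.\ $q^*(\G_{n,d})>0.7632/\sqrt d$ when $d$ is large. See~\cite{survey} for a survey.

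The idea that the modularity of a random graph is governed by a Potts spin glass is due to Reichardt and Bornholdt~\cite{RB1,RB2}. Their non-rigorous calculation predicts $0.97/\sqrt d$ for sparse binomial random graphs of average degree $d$. Rigorous reductions of cut problems to spin glasses were developed in~\cite{DMS,Sen} for binomial and regular models, and by Jagannath, Ko and Sen~\cite{JKS} for inhomogeneous graphs with independent edges. We follow the same general plan. The new points are the dependence between edges, the degree tax, and the absence of any restriction on the number or the sizes of the parts.

\section{The Gaussian model}\label{sec:gauss}

\subsection{Definition and basic properties}

Let $g=(g_{uv})$ be an $n\times n$ matrix of independent standard normal variables, and let $w$ be a probability vector on $[n]$. For a $k$-colouring $\sigma$ and a probability vector $p\in\real^k$, set
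\[
H_w^p(\sigma)=\sum_{u,v}g_{uv}\sqrt{w_uw_v}\,\ip{\sigma_u-p}{\sigma_v-p},\qquad H_w(\sigma)=H_w^{p_w(\sigma)}(\sigma).
\]
We are interested in
\[
\Gamma_k(w)=n^{-1/2}\,\ex\max_{k\text{-colourings }\sigma}H_w(\sigma),\qquad\Gamma(w)=\Gamma_n(w).
\]
A direct calculation gives $\ex H_w(\sigma)H_w(\tau)=\|C_w(\sigma,\tau)\|^2$, where
\[
C_w(\sigma,\tau)=\sum_vw_v(\sigma_v-p_w(\sigma))(\tau_v-p_w(\tau))^{T}=\sum_vw_v\sigma_v\tau_v^T-p_w(\sigma)p_w(\tau)^T .
\]
These two expressions show that
\begin{equation}\label{eq:lip}
\|C_w\|\le1,\qquad |p_w-p_{w'}|\le\|w-w'\|_1,\qquad\|C_w-C_{w'}\|\le3\|w-w'\|_1 .
\end{equation}
Also, $C_w(\sigma,\sigma)=D_{p_w(\sigma)}$, where $D_p=\diag(p)-pp^T$.

Since $\sigma_u-p_w(\sigma)=\sum_x(\mathbf 1_{x=u}-w_x)\sigma_x$, the function $H_w$ has the form required in Lemma~\ref{lem:DT}. Its variance is at most one, so $\Gamma_2(w)\le\sqrt{2\log2}$. Hence $\Gamma(w)\leq2\Gamma_2(w)<3$ and
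\begin{equation}\label{eq:k}
0\le\Gamma(w)-\Gamma_k(w)\le3/k .
\end{equation}
We can also write $H_w^p(\sigma)=\operatorname{tr}(X^TgX)$, where $X$ has rows $\sqrt{w_v}(\sigma_v-p)$ and $\|X\|\le\sqrt2$. Therefore
\begin{equation}\label{eq:centre}
|H_w^p(\sigma)-H_w(\sigma)|\le3\|g\|_{\rm op}\,|p-p_w(\sigma)| .
\end{equation}

We use standard Gaussian tools, all of which can be found in~\cite{Ver}. Gaussian concentration and the bound $\ex\|g\|_{\rm op}\le2\sqrt n$ give $\ex\|g\|_{\rm op}^2=O(n)$ and $\ex(\|g\|_{\rm op}-3\sqrt n)_+=o(1)$. Next, let $X,Y$ be centred Gaussian vectors indexed by a finite set $\Sigma$. If $\ex(X_\sigma-X_\tau)^2\le\ex(Y_\sigma-Y_\tau)^2+\theta$ for all $\sigma,\tau$, then
\begin{equation}\label{eq:SF}
\ex\max X\le\ex\max Y+\sqrt{\theta\log|\Sigma|}.
\end{equation}
This is the Sudakov--Fernique inequality, applied after adding independent $N(0,\theta/2)$ variables to the coordinates of $Y$. Together with~\eqref{eq:lip} it gives
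\begin{equation}\label{eq:cont}
|\Gamma_k(w)-\Gamma_k(w')|=O\Big(\sqrt{\|w-w'\|_1\log k}\Big).
\end{equation}

Finally, the weights of the colour classes can be fixed at little cost.

\begin{lem}\label{lem:cell}
For all $n$, $k$ and $w$ there are a probability vector $p\in\real^k$ and a set $\Sigma_0$ of $k$-colourings such that $|p_w(\sigma)-p|\le\sqrt k/n$ on $\Sigma_0$ and
\[
\ex\max_{\Sigma_0}H_w\ge\sqrt n\,\Gamma_k(w)-\sqrt{2k\log(n+1)}.
\]
\end{lem}

\begin{proof}
Group the colourings by the integer parts of the coordinates of $np_w(\sigma)$. There are at most $(n+1)^k$ groups. The maximum of $H_w$ over a group is a $1$-Lipschitz function of $g$, so it is subgaussian with variance parameter one. Thus the expected overall maximum exceeds the largest expected group maximum by at most $\sqrt{2k\log(n+1)}$. Let $\Sigma_0$ be the best group and let $p=p_w(\sigma)$ for any $\sigma\in\Sigma_0$.
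\end{proof}

\subsection{Existence of the limit}

For a probability density $f$ on $[0,1]$, define $w^{f,n}_v=\int_{(v-1)/n}^{v/n}f$. Let $f_n$ be the step density equal to $nw_v^{f,n}$ on the $v$-th interval, so that $\|f_n-f\|_1\to0$.

\begin{thm}\label{thm:limit}
For every density $f$, the limits $\gamma_k(f)=\lim_n\Gamma_k(w^{f,n})$ and $\gamma(f)=\lim_n\Gamma(w^{f,n})$ exist, and $\gamma(f)=\sup_k\gamma_k(f)$.
\end{thm}

The constants in our results are
\begin{equation}\label{eq:constants}
\cpa=\gamma(f_{\rm PA}),\quad\text{where }f_{\rm PA}(x)=\frac1{2\sqrt x},\qquad\text{and}\qquad\creg=\sqrt2\,\gamma(1).
\end{equation}

\begin{proof}
We adapt the superadditivity argument of Guerra and Toninelli~\cite{GT}. By~\eqref{eq:k}, it is enough to treat a fixed $k$. Let $w=w^{f,n}$ and take $p,\Sigma_0$ from Lemma~\ref{lem:cell}. Let $w^{(r)}$ be the vector on $[rn]$ obtained by replacing each $w_v$ with $r$ consecutive entries $w_v/r$.

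A colouring of $[rn]$ can be viewed as an $r$-tuple $\sigma=(\sigma^1,\dots,\sigma^r)$ of colourings of $[n]$. On $\Sigma_0^r$ we compare $H_{w^{(r)}}$ with $Y(\sigma)=r^{-1/2}\sum_lH^{(l)}(\sigma^l)$, where the $H^{(l)}$ are independent copies of $H_w$. All the vectors $p_w(\sigma^l)$ are within $\sqrt k/n$ of $p$, so
\[
C_{w^{(r)}}(\sigma,\tau)=\frac1r\sum_{l=1}^rC_w(\sigma^l,\tau^l)+O_k(1/n).
\]
Convexity of $\|\cdot\|^2$ shows that each covariance of $H_{w^{(r)}}$ is at most the corresponding covariance of $Y$ plus $O_k(1/n)$. All variances of both processes equal $\|D_p\|^2+O_k(1/n)$. By~\eqref{eq:SF},
\[
\sqrt r\,\ex\max_{\Sigma_0}H_w=\ex\max Y\le\sqrt{rn}\,\Gamma_k(w^{(r)})+O_k(\sqrt r).
\]
Hence $\Gamma_k(w^{(r)})\ge\Gamma_k(w)-O_k(\sqrt{\log n/n})$, uniformly in $r$.

Now let $n'\to\infty$ with $n$ fixed, and put $r=\lfloor n'/n\rfloor$ and $\lambda=n'/(rn)\to1$. Pad $w^{(r)}$ with zeros to length $n'$; this multiplies $\Gamma_k$ by $\lambda^{-1/2}$. The padded vector consists of the integrals of $\lambda f_n(\lambda x)\mathbf 1_{\lambda x\le1}$ over the $n'$ intervals. Its $\ell_1$ distance from $w^{f,n'}$ is therefore at most $\|f-f_n\|_1+o(1)$. By~\eqref{eq:cont},
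\[
\liminf_{n'\to\infty}\Gamma_k(w^{f,n'})\ge\Gamma_k(w^{f,n})-O_k\Big(\sqrt{\log n/n}+\|f-f_n\|_1^{1/2}\Big).
\]
Taking the upper limit in $n$ completes the proof.
\end{proof}

\subsection{Lower bound}

The proof of the next bound is a five-colour version of the greedy procedure in~\cite{PPR}.

\begin{thm}\label{thm:lower}
We have $\cpa>0.52$.
\end{thm}

\begin{proof}
Here $w_v=(\sqrt v-\sqrt{v-1})/\sqrt n$, so $\sum_vw_v^2\le n^{-1/2}$. Colour the vertices $1,\dots,n$ in order. When $v$ is reached, define for $a\in[5]$
\[
W_{v,a}=\sum_{u<v,\ \sigma_u=e_a}w_u,\qquad h_{v,a}=\sum_{u<v,\ \sigma_u=e_a}(g_{uv}+g_{vu})\sqrt{w_uw_v}=\sqrt{2w_vW_{v,a}}\;z_{v,a}.
\]
If $W_{v,a}=0$, let $z_{v,a}$ be a fresh standard normal variable. Give $v$ the colour $a$ that maximizes $z_{v,a}$.

Given the past, $z_{v,1},\dots,z_{v,5}$ are independent standard normals. Thus the colours are independent and uniform, and the conditional mean of $h_{v,a}$ at the chosen colour is $\frac\kappa5\sum_a\sqrt{2w_vW_{v,a}}$. Here
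\[
\kappa=\frac5{4\sqrt\pi}\Big(1+\frac6\pi\arcsin\frac13\Big)=1.16296\ldots
\]
is the expected maximum of five independent standard normals. By Chebyshev's inequality and the bound on $\sum w_v^2$, we have $\ex\sqrt{W_{v,a}}=\big(\frac15\sqrt{(v-1)/n}\big)^{1/2}+o(1)$ uniformly in $v$, and $\ex|p_w(\sigma)-p|^2=o(1)$ for $p=(1/5,\dots,1/5)$.

For this $p$ we have $\ip{\sigma_u-p}{\sigma_v-p}=\ip{\sigma_u}{\sigma_v}-1/5$. So $H_w^p(\sigma)$ is the sum of the chosen $h_{v,a}$ plus terms of mean zero. As $\sum_v\sqrt{w_v}\le\sqrt n$, we get
\[
\ex H_w^p(\sigma)=\frac\kappa{\sqrt5}\sum_v\Big(2w_v\sqrt{(v-1)/n}\Big)^{1/2}+o(\sqrt n)=\Big(\frac\kappa{\sqrt5}+o(1)\Big)\sqrt n .
\]
By~\eqref{eq:centre} and the Cauchy--Schwarz inequality, the same estimate holds for $\ex H_w(\sigma)$. Finally, $\kappa/\sqrt5>0.52$.
\end{proof}

\subsection{Upper bound}

We compare $H_w$ with a linear process, as in Guerra's replica symmetric bound~\cite{Guerra}.

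\begin{thm}\label{thm:upper}
For every density $f$ we have $\gamma(f)\le\frac9{16}\int_0^1\sqrt{2f}$. In particular, $\cpa\le3/4$ and $\creg\le9/8$.
\end{thm}

\begin{proof}
Fix $k$, let $w=w^{f,n}$, and take $p,\Sigma_0$ from Lemma~\ref{lem:cell}. Let $\xi,\xi_1,\dots,\xi_n$ be independent $N(0,D_p)$ vectors and put $Y(\sigma)=\sum_v\sqrt{2w_v}\ip{\xi_v}{\sigma_v-p}$. For $\sigma,\tau\in\Sigma_0$ and $C=C_w(\sigma,\tau)$, up to errors $O_k(1/n)$,
\[
\ex(H_w(\sigma)-H_w(\tau))^2=2\|D_p\|^2-2\|C\|^2,\qquad\ex(Y(\sigma)-Y(\tau))^2=4\|D_p\|^2-4\ip{D_p}{C}.
\]
The second expression exceeds the first by $2\|D_p-C\|^2\ge0$. By~\eqref{eq:SF},
\[
\ex\max_{\Sigma_0}H_w\le\sum_v\sqrt{2w_v}\;\ex\max_a\xi(a)+O_k(1).
\]
Since $n^{-1/2}\sum_v\sqrt{2w_v}=\int\sqrt{2f_n}\to\int\sqrt{2f}$, it remains to show that $\ex\max_a\xi(a)\le9/16$.

We use $\max_a\xi(a)\le1/3+\sum_a(\xi(a)-1/3)_+$. Let $\Psi(t)=\ex(z-t)_+$ for a standard normal $z$. The variable $\xi(a)$ has variance $p_a(1-p_a)$, so only $0<p_a<1$ matters. Writing $(1-p_a)/p_a=e^{2r}$, we have
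\[
\ex(\xi(a)-1/3)_+=p_a\,e^r\,\Psi\big(\tfrac23\cosh r\big).
\]
The function $\Psi$ is log-concave, being the tail integral of the log-concave function $\pr(z>t)$. Hence $\Psi(t)\le\Psi(5/6)e^{-b(t-5/6)}$, where $\Psi(5/6)=0.1133\ldots$ and $b=\pr(z>5/6)/\Psi(5/6)=1.785\ldots$. For $r=\log2+s$ we have $\frac23\cosh r\ge\frac56+\frac s2+\frac{s^2}3$, because $\cosh''\geq1$. Therefore
\[
e^r\Psi\big(\tfrac23\cosh r\big)\le2\Psi(5/6)\,e^{(1-b/2)s-bs^2/3}\le2\Psi(5/6)\,e^{3(1-b/2)^2/(4b)}<0.228 .
\]
Summing over $a$ gives $\ex\max_a\xi(a)\le1/3+0.228<9/16$. For the last assertion, note that $\int\sqrt{2f_{\rm PA}}=4/3$.
\end{proof}

\subsection{Comparison with random graphs}

The following lemma transfers these results to graphs. Its proof is Lindeberg's replacement method applied to a smoothed maximum (see~\cite{Chatterjee,Sen}), here with martingale increments.

\begin{lem}\label{lem:compare}
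Let $G$ be a random multigraph on $[n]$ with $N=\mu n$ edges, where $\mu\ge3/2$. Let $k=\lceil\mu\rceil$ and let $w$ be a probability vector on $[n]$. Let $X_1,\dots,X_N$ be martingale differences for a filtration $(\F_t)$, with coordinates indexed by the $k$-colourings and bounded in absolute value by $4$. Let $K_1,\dots,K_N$ be deterministic covariance matrices with diagonal entries at most $4$. Suppose that, uniformly in $\sigma$ and $\tau$,
\begin{itemize}
\item[(a)] $Nq_\sigma(G)=\sum_tX_t(\sigma)+O(\log N)$;
\item[(b)] $\sum_t\ex\max_{\sigma,\tau}\big|\ex[X_t(\sigma)X_t(\tau)\mid\F_{t-1}]-K_t(\sigma,\tau)\big|=O(\sqrt{nN})$;
\item[(c)] $\sum_tK_t(\sigma,\tau)=N\|C_w(\sigma,\tau)\|^2+O(\sqrt N)$.
\end{itemize}
Then $\ex q^*(G)=\Gamma(w)/\sqrt\mu+O\big((\log k/k)^{2/3}\big)$.
\end{lem}

\begin{proof}
Put $\beta=(\log k/k)^{1/3}<1$ and $S(x)=\beta^{-1}\log\sum_\sigma e^{\beta x(\sigma)}$. Then $0\le S(x)-\max x\le n\log k/\beta$. Let $Y_t\sim N(0,K_t)$ be independent of each other and of $\F_N$. With $U_t=\sum_{s<t}X_s+\sum_{s>t}Y_s$,
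\[
\ex S\Big(\sum_tX_t\Big)-\ex S\Big(\sum_tY_t\Big)=\sum_t\ex\big[S(U_t+X_t)-S(U_t+Y_t)\big].
\]
Fix $t$ and condition on $\F_{t-1}$ and $(Y_s)_{s>t}$. This determines the probability measure $\nu(\sigma)\propto e^{\beta U_t(\sigma)}$. For $Z\in\{X_t,Y_t\}$ we have $S(U_t+Z)-S(U_t)=\psi(\beta)/\beta$, where $\psi(s)=\log\nu(e^{sZ})$ and $\nu(\cdot)$ denotes the average under $\nu$. Now
\[
\psi(0)=0,\qquad\psi'(0)=\nu(Z),\qquad\psi''(0)=\nu(Z^2)-\nu(Z)^2.
\]
The third derivative is a centred third moment under a tilted measure. As $\nu(e^{sZ})\nu(e^{-sZ})\ge1$,
\[
|\psi'''(s)|\le\frac{8\nu(|Z|^3e^{sZ})}{\nu(e^{sZ})}\le8\sum_{\sigma,\tau}\nu(\sigma)\nu(\tau)|Z(\sigma)|^3e^{s(Z(\sigma)-Z(\tau))}.
\]
For $0\le s\le1$ the right side has conditional expectation $O(1)$, since the coordinates of $Z$ are bounded or are Gaussian with bounded variance. The conditional mean of $\psi'(0)$ is zero for both choices of $Z$. The conditional means of $\psi''(0)$ differ by at most twice the maximum in (b). Taylor's formula and summation over $t$ yield
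\[
\Big|\ex\max\sum_tX_t-\ex\max\sum_tY_t\Big|=O\Big(\frac{n\log k}\beta+\beta\sqrt{nN}+\beta^2N\Big)=O(\beta^2N).
\]
By (c) and~\eqref{eq:SF},
\[
\ex\max\sum_tY_t=\sqrt{nN}\,\Gamma_k(w)+O\big(N^{1/4}\sqrt{n\log k}\big),
\]
and this error is also $O(\beta^2N)$. So is the error in (a), as $N\ge k$. Thus $\ex q_k^*(G)=\Gamma_k(w)/\sqrt\mu+O(\beta^2)$. By Lemma~\ref{lem:DT} and~\eqref{eq:k}, removing the subscripts $k$ costs $O(1/k)$.
\end{proof}

\section{Random $d$-regular graphs}\label{sec:reg}

\begin{thm}\label{thm:reg}
Let $\creg$ be as in~\eqref{eq:constants}. There is an absolute constant $C$ such that for every fixed $d\ge3$, a.a.s.
\[
\Big|q^*(\G_{n,d})-\frac{\creg}{\sqrt d}\Big|\le C\Big(\frac{\log d}d\Big)^{2/3}.
\]
Moreover, $0.7632\le\creg\le9/8$.
\end{thm}

\begin{proof}
We work in the pairing model, with $N=dn/2$ and $w$ uniform. Reveal the pairs in a uniformly random order, each with a random orientation. Just before step $t$ there are $j=N-t+1$ unrevealed pairs. Let $\eta_t(v)$ be the proportion of their $2j$ points that belong to $v$, and let $u_tv_t$ be the next edge. Put
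\[
X'_t(\sigma)=\ip{\sigma_{u_t}-p_{\eta_t}(\sigma)}{\sigma_{v_t}-p_{\eta_t}(\sigma)},\qquad X_t=X'_t-\ex[X'_t\mid\F_{t-1}].
\]
Then $|X'_t|\le2$ and $|X_t|\le4$. The conditional law of $(u_t,v_t)$ is within total variation distance $1/(2j)$ of $\eta_t\otimes\eta_t$. Under the latter law, $X'_t$ has mean zero and covariance $\|C_{\eta_t}(\sigma,\tau)\|^2$. Hence $X_t=X'_t+O(1/j)$, and the conditional covariance of $X_t$ is $\|C_{\eta_t}(\sigma,\tau)\|^2+O(1/j)$.

Apply Lemma~\ref{lem:edge} to the multigraph of unrevealed pairs and sum over $t$. This gives condition (a) of Lemma~\ref{lem:compare}. Take $K_t=\|C_w\|^2$, so that (c) is trivial. The number of unrevealed points at a vertex is hypergeometric, with mean $2j/n$ and variance at most $2j/n$. Thus $\ex\|\eta_t-w\|_1\le\sqrt{n/2j}$, and (b) follows from~\eqref{eq:lip}. By Lemma~\ref{lem:compare} and Theorem~\ref{thm:limit}, the expected modularity is $\creg/\sqrt d+O((\log d/d)^{2/3})+o(1)$.

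Switching two pairs preserves the degrees, so it changes $Nq^*$ by at most $2$. By~\cite[Theorem~2.19]{Wormald}, a function of the pairing with this property deviates from its mean by $x$ or more with probability at most $2e^{-x^2/(4dn)}$. This proves the first assertion. The upper bound on $\creg$ is in Theorem~\ref{thm:upper}, and the lower bound follows from the result of~\cite{MS} quoted in Section~\ref{sec:previous}.
\end{proof}

\section{The Preferential Attachment model}\label{sec:PA}

\subsection{Explicit upper bound}

This subsection does not use the Gaussian model. Together with~\eqref{eq:old}, the following theorem proves the conjecture of~\cite{PPR}.

\begin{thm}\label{thm:explicit}
For every fixed $m\ge2$, a.a.s.\ $q^*(G_m^n)\le1.111/\sqrt m$. Consequently, a.a.s.\ $q^*(G_m^n)=\Theta(1/\sqrt m)$, with absolute implied constants.
\end{thm}

Table~\ref{tab} compares the bound with the earlier ones.

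\begin{table}[h]
\centering
\caption{Bounds for $q^*(G_m^n)$, up to $o(1)$}\label{tab}
\smallskip
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$m$ & 2 & 3 & 4 & 5 & 10 & 100\\ \hline\hline
Lower bound~\cite{PPR} & 0.500 & 0.333 & 0.250 & 0.200 & 0.123 & 0.039\\
Upper bound~\cite{MRSS} & 0.924 & 0.924 & 0.924 & 0.924 & 0.924 & 0.924\\
Theorem~\ref{thm:explicit} & 0.786 & 0.642 & 0.556 & 0.497 & 0.352 & 0.112\\ \hline
\end{tabular}
\end{table}

Fix a $k$-colouring. The \emph{profile} of a multigraph is the symmetric array $x=(x_{ab})$, where $x_{ab}$ is the number of edges whose endpoints have colours $a$ and $b$. It determines the volumes $V_a=x_{aa}+\sum_bx_{ab}$ of the classes. If $V_a$ points of colour $a$ are given for each $a$, the number of perfect matchings of the points with profile $x$ is
\[
M(x)=\frac{\prod_aV_a!}{\prod_{a\le b}x_{ab}!\,\prod_a2^{x_{aa}}}.
\]
We show that no profile is more likely under preferential attachment than in the pairing model with the same volumes. A related estimate, for the probability that a given set of edges forms a given cut, appears in~\cite{MPS,MRSS}.

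\begin{lem}\label{lem:dominate}
For every colouring and every profile $x$ with $t$ edges, the probability $P_t(x)$ that the first $t$ edges of $G_m^n$ have profile $x$ is at most $M(x)/(2t-1)!!$.
\end{lem}

\begin{proof}
We use induction on $t$; both sides equal $1$ for $t=0$. Let $a$ be the colour of $u_t$. If $V_a=0$ then $P_t(x)=0$, so assume $V_a\ge1$. For $b$ with $x_{ab}\ge1$, let $x^b$ be $x$ with one edge of type $ab$ removed. In $x^b$, colour $b$ has volume $V_b-1$ if $b\ne a$, and volume $V_a-2$ if $b=a$. In both cases~\eqref{eq:eta} shows that $v_t$ then has colour $b$ with probability $(V_b-1)/(2t-1)$. Thus
\[
P_t(x)=\sum_{b:\,x_{ab}\ge1}\frac{V_b-1}{2t-1}\,P_{t-1}(x^b).
\]
On the other hand, classifying the matchings by the partner of a fixed point of colour $a$ gives
\[
M(x)=\sum_{b:\,x_{ab}\ge1}(V_b-\mathbf 1_{b=a})\,M(x^b).
\]
The claim follows by comparing the two recurrences.
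\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Fix a $4$-colouring $\sigma$ and a profile $x$ with $N$ edges. Define a probability distribution $\nu$ on $[4]^2$ by $\nu_{aa}=x_{aa}/N$ and $\nu_{ab}=x_{ab}/2N$ for $a\ne b$. Both of its marginals equal $p=(V_a/2N)_a$. By Stirling's formula,
\[
\frac{M(x)}{(2N-1)!!}\le N^{O(1)}e^{-NI},\qquad\text{where }I=\sum_{a,b}\nu_{ab}\log\frac{\nu_{ab}}{p_ap_b}.
\]
The score $q_\sigma=\sum_a(\nu_{aa}-p_a^2)$ is at most the total variation distance between $\nu$ and $p\otimes p$. If $q_\sigma\ge q>0$, Pinsker's inequality therefore gives $I\ge2q^2$. There are $N^{O(1)}$ profiles and $4^n$ colourings, so Lemma~\ref{lem:dominate} yields
\[
\pr\big(q_4^*(G_m^n)\ge q\big)\le N^{O(1)}\,4^n\,e^{-2mnq^2}.
\]
Take $q=\frac34\cdot1.111/\sqrt m$. Then $2mq^2>1.388>\log4$, and the probability tends to zero. Lemma~\ref{lem:DT} gives $q^*\le\frac43q_4^*$, which finishes the proof.
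\end{proof}

\subsection{Sharp asymptotics}

We can now state the main result. The constant $\cpa$ was defined in~\eqref{eq:constants}, and $0.52<\cpa\le0.75$ by Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\begin{thm}\label{thm:PA}
There is an absolute constant $C$ such that for every $\eps>0$ and every integer sequence $m=m(n)\ge2$, a.a.s.
\[
\Big|q^*(G_m^n)-\frac{\cpa}{\sqrt m}\Big|\le C\Big(\frac{\log m}m\Big)^{2/3}+\frac\eps{\sqrt m}.
\]
In particular, if $m(n)\to\infty$ then $\sqrt m\,q^*(G_m^n)\to\cpa$ in probability.
\end{thm}

For fixed $m$, the term with $\eps$ can be absorbed into the first one. We prepare the proof with two lemmas. Throughout, $w=w^{f_{\rm PA},n}$, that is, $w_v=(\sqrt v-\sqrt{v-1})/\sqrt n$.

Let $\rho_t=\ex\eta_t$. By~\eqref{eq:eta}, $d_t=(2t-1)\eta_t+\delta_{v_t}$. Hence $\ex d_t=2t\rho_t$ and
\begin{equation}\label{eq:rho}
(2t-1)\rho_t=(2t-2)\rho_{t-1}+\delta_{u_t}.
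\end{equation}
The first lemma says that the degrees are close to their means on average. The martingale in its proof was used for volumes in~\cite{RS}, building on~\cite{FPPR}.

\begin{lem}\label{lem:degrees}
We have $\|\rho_N-w\|_1=O(N^{-1/2})$, and $\ex\|d_t/2t-\rho_t\|_1=O(m^{-1/2})$ for $1\le t\le N$.
\end{lem}

\begin{proof}
Let $b_t=\prod_{j\le t}\frac{2j-1}{2j}$, with $b_0=1$. Stirling's formula gives $b_{s-1}=\frac2{\sqrt\pi}(\sqrt s-\sqrt{s-1})+O(s^{-3/2})$, and $b_s=\Theta(s^{-1/2})$ for $s\ge1$. Since $2tb_t=(2t-1)b_{t-1}$, induction using~\eqref{eq:eta} and~\eqref{eq:rho} shows that
\[
2tb_t\,\rho_t=\sum_{s\le t}b_{s-1}\delta_{u_s},\qquad b_t(d_t-2t\rho_t)=\sum_{s\le t}b_s(\delta_{v_s}-\eta_s).
\]
By the first identity, $2Nb_N\rho_N$ is within $\ell_1$ distance $O(1)$ of $2\sqrt{N/\pi}\,w$. This proves the first claim. The same identity gives $\rho_s(v)=O(\sqrt{m/(vs)})$.

The second identity is a sum of martingale differences. The $v$-th coordinate of the $s$-th term has variance at most $b_s^2\rho_s(v)$. It vanishes if $s\le m(v-1)$, and also if $s\le m$, since the first $m$ edges are loops at vertex $1$. So only $s>mv/2$ contributes, and
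\[
\Var d_t(v)=O\Big(t\sqrt{m/v}\sum_{s>mv/2}s^{-3/2}\Big)=O(t/v).
\]
For $t\le m$ the vector $d_t$ is deterministic. For $t>m$ it is supported on $v\le2t/m$, so
\[
\ex\|d_t-2t\rho_t\|_1=O\Big(\sum_{v\le2t/m}\sqrt{t/v}\Big)=O(t/\sqrt m).\qedhere
\]
\end{proof}

The second lemma gives concentration, uniformly in $m$.

\begin{lem}\label{lem:variance}
For all $m$ and $n$, $\Var q^*(G_m^n)\le4\log n/(mn)$.
\end{lem}

\begin{proof}
Let edge $t$ consist of the half-edges $2t-1$, at $u_t$, and $2t$, at $v_t$. Choose $J_t$ uniformly from $[2t-1]$, independently for each $t$, and place half-edge $2t$ at the vertex of half-edge $J_t$. This generates $G_m^n$, and the graph does not depend on $J_1,\dots,J_m$.

Resampling $J_t$ can move only the half-edges that lead to $2t$ along the pointers $2s\mapsto J_s$, including $2t$ itself. Let $Z_s$ be the number of these among the first $2s$ half-edges. Then $Z_t=1$, and for $s>t$ the count increases by one with probability $Z_{s-1}/(2s-1)$. Therefore
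\[
\ex Z_s(Z_s+1)=\frac{2s+1}{2s-1}\,\ex Z_{s-1}(Z_{s-1}+1),\qquad\text{so}\qquad\ex Z_N^2\le\frac{2(2N+1)}{2t+1}\le\frac{2N}t.
\]
Moving one half-edge changes the edge contribution and the degree tax of any colouring by at most $1/N$ each. The Efron--Stein inequality now gives
\[
\Var(Nq^*)\le\frac12\sum_{t=m+1}^N4\cdot\frac{2N}t\le4N\log n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
We check the conditions of Lemma~\ref{lem:compare}, with $\mu=k=m$. Let $\F_t$ be generated by the first $t$ edges, and put
\[
X_t(\sigma)=\ip{\sigma_{u_t}-p_{\eta_t}(\sigma)}{\sigma_{v_t}-p_{\eta_t}(\sigma)} .
\]
The first factor is $\F_{t-1}$-measurable and the second has conditional mean zero. Thus the $X_t$ are martingale differences, bounded by $2$. Since $\|\eta_t-d_t/2t\|_1\le1/t$, summing Lemma~\ref{lem:edge} over $t$ gives (a).

For a vertex $u$ and a probability vector $\eta$, define
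\[
K^{u,\eta}(\sigma,\tau)=(\sigma_u-p_\eta(\sigma))^T\,C_\eta(\sigma,\tau)\,(\tau_u-p_\eta(\tau)).
\]
This is the covariance matrix of $\ip{\sigma_u-p_\eta(\sigma)}{\sigma_v-p_\eta(\sigma)}$ when $v$ has law $\eta$. In particular, the conditional covariance of $X_t$ is $K^{u_t,\eta_t}$. We have $X_1=0$, so we take $K_1=0$, and $K_t=K^{u_t,\rho_{t-1}}$ for $t\ge2$. By~\eqref{eq:lip}, the entries of $K^{u,\eta}$ are $O(1)$-Lipschitz in $\eta$ for the $\ell_1$ norm. By~\eqref{eq:eta} and Lemma~\ref{lem:degrees},
\[
\ex\|\eta_t-\rho_{t-1}\|_1=O(m^{-1/2}+1/t).
\]
The sum in (b) is therefore $O(N/\sqrt m+\log N)=O(\sqrt{nN})$.

To prove (c), we show that the sum telescopes. Fix $\sigma,\tau$ and write $C_t=C_{\rho_t}(\sigma,\tau)$, so that $C_1=0$. For $t\ge2$, put $\theta=1/(2t-1)$, $x=\sigma_{u_t}-p_{\rho_{t-1}}(\sigma)$ and $y=\tau_{u_t}-p_{\rho_{t-1}}(\tau)$. By~\eqref{eq:rho}, $\rho_t=(1-\theta)\rho_{t-1}+\theta\delta_{u_t}$, and hence
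\[
C_t=(1-\theta)\big(C_{t-1}+\theta xy^T\big).
\]
As $t(1-\theta)^2=t-1+O(1/t)$ and $2\theta(t-1)=1+O(1/t)$, it follows that
\[
t\|C_t\|^2-(t-1)\|C_{t-1}\|^2=x^TC_{t-1}y+O(1/t)=K_t(\sigma,\tau)+O(1/t).
\]
Thus $\sum_tK_t(\sigma,\tau)=N\|C_N\|^2+O(\log N)$. By~\eqref{eq:lip} and Lemma~\ref{lem:degrees}, replacing $\rho_N$ with $w$ costs $O(\sqrt N)$. This is (c).

Lemma~\ref{lem:compare} now shows that, for all $n$ and all $m\ge2$,
\[
\ex q^*(G_m^n)=\frac{\Gamma(w)}{\sqrt m}+O\Big(\Big(\frac{\log m}m\Big)^{2/3}\Big).
\]
The quantity $\Gamma(w)$ does not depend on $m$, and it tends to $\cpa$ by Theorem~\ref{thm:limit}. By Lemma~\ref{lem:variance}, the variance of $\sqrt m\,q^*(G_m^n)$ is at most $4\log n/n$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Discussion and future research}\label{sec:discussion}

We have determined the modularity of $G_m^n$ and $\G_{n,d}$ to first order in the degree. We have not evaluated the variational formula for $\cpa$ and $\creg$, and our numerical bounds come from simple choices that are unlikely to be tight. The value $0.97$ predicted in~\cite{RB1} lies in our interval for $\creg$.

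The same calculation predicts that five parts are optimal. We do not know whether $\gamma(f)=\gamma_k(f)$ for some finite $k$, or whether the parts of an optimal partition have asymptotically equal volumes.

Finally, for fixed $m$ our results confine all limit points of $\ex q^*(G_m^n)$ to an interval of length $O((\log m/m)^{2/3})$. They do not show that the limit as $n\to\infty$ exists.

\section*{Appendix: a variational formula for the constants}

Let $\mathfrak R$ be the Ruelle probability cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$, as in~\cite{Chen}. A \emph{path} is a left-continuous map $Q$ from $[0,1]$ to positive semidefinite matrices that is nondecreasing in the semidefinite order. Given $\mathfrak R$, let $z^Q(\alpha)$ be a centred Gaussian vector process with $\ex z^Q(\alpha)z^Q(\alpha')^T=Q(\alpha\wedge\alpha')$.

Fix a density $f$ and an integer $L$, and let $y=w^{f,L}$. Take a probability vector $p\in\real^k$, a number $\beta>0$, a $k\times k$ path $Q$ and a vector $\lambda\in\real^k$. With $\bar e_a=e_a-p$ and independent copies $z_1,\dots,z_L$ of $z^Q$, define
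\begin{align*}
\mathcal P_L(p,\beta,Q,\lambda)={}&\frac1L\,\ex\log\int\prod_{l=1}^L\sum_{a=1}^k\exp\Big(\beta\sqrt{2Ly_l}\,\ip{z_l(\alpha)}{\bar e_a}+Ly_l\ip{\lambda-\beta^2Q(1)\bar e_a}{\bar e_a}\Big)\,d\mathfrak R(\alpha)\\
&+\frac{\beta^2}2\Big(\|D_p\|^2+\int_0^1\|Q(t)\|^2\,dt\Big).
\end{align*}

\begin{thm}\label{thm:parisi}
For every density $f$,
\[
\gamma(f)=\lim_{L\to\infty}\ \sup_{k,\,p}\ \inf_{\beta,\,Q,\,\lambda}\ \frac{\mathcal P_L(p,\beta,Q,\lambda)}\beta .
\]
For $f=1$, one may take $L=1$ in place of the limit.
\end{thm}

We deduce this from a theorem of Chen~\cite[Theorem~1.1 and Lemma~2.2]{Chen}, which reads as follows. Let $P$ be a finite measure on the closed unit ball of $\real^D$. Let $\xi:\real^{D\times D}\to\real$ have a locally Lipschitz gradient and satisfy $\xi(0)=0$ and $\xi(A)=\xi(A^T)$. On the semidefinite cone, assume that $\xi$ is nonnegative and convex, and that $\xi$ and $\nabla\xi$ are nondecreasing. Let $\mathcal H_M$ be a centred Gaussian process on $\real^{D\times M}$ with covariance $M\xi(ss'^T/M)$. Let $h:\real^D\to\real^k$ be bounded and measurable, and let $\phi:\real^k\to\real$ be locally Lipschitz. Then
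\begin{multline*}
\lim_{M\to\infty}\frac1M\ex\log\int\exp\Big(\mathcal H_M(s)-\frac M2\xi\Big(\frac{ss^T}M\Big)+M\phi\Big(\frac1M\sum_{i=1}^Mh(s_i)\Big)\Big)\,dP^{\otimes M}(s)\\
=\sup_{r\in\real^k}\inf_{x\in\real^k}\big\{\mathcal Q(x)-\ip xr+\phi(r)\big\}.
\end{multline*}
Here $\mathcal Q$ is finite and convex, and $\mathcal Q(x)$ is the infimum over $D\times D$ paths $R$ of
\[
\ex\log\iint e^{\ip{z^{\nabla\xi\circ R}(\alpha)}{s}-\frac12\ip{\nabla\xi(R(1))s}{s}+\ip x{h(s)}}\,dP(s)\,d\mathfrak R(\alpha)+\frac12\int_0^1\big(\ip{R}{\nabla\xi(R)}-\xi(R)\big)\,dt.
\]

\begin{proof}[Proof of Theorem~\ref{thm:parisi}]
By~\eqref{eq:k} and~\eqref{eq:cont}, $\gamma(f_L)\to\gamma(f)$. So it suffices to prove, for fixed $k$ and $L$, that $\gamma_k(f_L)=\sup_p\inf_{\beta,Q,\lambda}\mathcal P_L/\beta$.

Let $n=LM$ and $w=w^{f_L,n}$. Group the vertices into $M$ blocks, each containing one vertex of weight $y_l/M$ for every $l\in[L]$. Fix $p$, $\beta$ and $\Lambda>0$. Encode a colouring $(a_1,\dots,a_L)$ of a block by $s=(s^l)_l=(\sqrt{y_l/2}\,\bar e_{a_l})_l\in\real^{kL}$, and let $P$ be the image of the counting measure on $[k]^L$. For a $kL\times kL$ matrix $A$, let $\bar A$ be twice the sum of its $k\times k$ diagonal blocks. Set
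\[
\xi(A)=\beta^2L\|\bar A\|^2,\qquad\phi(r)=-L\Lambda|r|,\qquad h(s)=\sum_l\sqrt{2y_l}\,s^l\ \text{ on the unit ball},
\]
with $h=0$ elsewhere. Then $\nabla\xi(A)=4\beta^2L\,I_L\otimes\bar A$, and Chen's hypotheses hold. On colourings, $\mathcal H_M$ has the law of $\beta\sqrt n\,H_w^p$, and the average of $h$ over the blocks is $p_w(\sigma)-p$. Put $T_\sigma=\sum_vw_v(\sigma_v-p)(\sigma_v-p)^T$ and
\[
E(\sigma)=\beta\sqrt n\,H_w^p(\sigma)-\frac{n\beta^2}2\big(\|T_\sigma\|^2-\|D_p\|^2\big)-n\Lambda|p_w(\sigma)-p| .
\]
Fenchel duality gives $\sup_r\inf_x\{\mathcal Q(x)-\ip xr-L\Lambda|r|\}=\min_{|x|\le L\Lambda}\mathcal Q(x)$. Substituting $Q=\bar R$, which ranges over all $k\times k$ paths, and $x=L\lambda$, we obtain
\[
\Phi(p,\beta,\Lambda):=\lim_{M\to\infty}\frac1n\ex\log\sum_\sigma e^{E(\sigma)}=\inf_{Q,\ |\lambda|\le\Lambda}\mathcal P_L(p,\beta,Q,\lambda).
\]

We have $\|T_\sigma\|^2-\|D_p\|^2=O(|p_w(\sigma)-p|)$. With~\eqref{eq:centre}, this gives
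\begin{equation}\label{eq:penalty}
E(\sigma)=\beta\sqrt n\,H_w(\sigma)+\Big(O\big(\beta\sqrt n\,\|g\|_{\rm op}+\beta^2n\big)-n\Lambda\Big)|p_w(\sigma)-p| .
\end{equation}
Recall that $\ex(\|g\|_{\rm op}-3\sqrt n)_+=o(1)$. If $\Lambda$ is large in terms of $\beta$, then~\eqref{eq:penalty} yields $\Phi(p,\beta,\Lambda)\le\beta\gamma_k(f_L)+\log k$. Hence $\inf_{\beta,\Lambda}\Phi/\beta\le\gamma_k(f_L)$ for every $p$.

Conversely, let $p$ be a limit point, as $M\to\infty$, of the vectors given by Lemma~\ref{lem:cell}. Along a subsequence, $|p_w(\sigma)-p|=o(1)$ uniformly on the corresponding sets $\Sigma_0$. Restricting the sum to $\Sigma_0$ and using~\eqref{eq:penalty}, we get $\Phi(p,\beta,\Lambda)\ge\beta\gamma_k(f_L)$ for all $\beta$ and $\Lambda$. This proves the formula.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKS} V.~Agdur, N.~Kam\v{c}ev, F.~Skerman, Universal lower bound for community structure of sparse graphs, arXiv:2307.07271.

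\bibitem{BA} A.-L.~Barab\'asi, R.~Albert, Emergence of scaling in random networks, \emph{Science} 286 (1999).

\bibitem{BR} B.~Bollob\'as, O.~Riordan, The diameter of a scale-free random graph, \emph{Combinatorica} 24 (2004).

\bibitem{Chatterjee} S.~Chatterjee, A generalization of the Lindeberg principle, \emph{Ann. Probab.} 34 (2006).

\bibitem{Chen} H.-B.~Chen, Free energy in spin glass models with conventional order, arXiv:2401.10223.

\bibitem{DMS} A.~Dembo, A.~Montanari, S.~Sen, Extremal cuts of sparse random graphs, \emph{Ann. Probab.} 45 (2017).

\bibitem{DT} T.~N.~Dinh, M.~T.~Thai, Finding community structure with performance guarantees in scale-free networks, \emph{Proc. IEEE SocialCom/PASSAT} (2011).

\bibitem{FPPR} A.~Frieze, X.~P\'erez-Gim\'enez, P.~Pra{\l}at, B.~Reiniger, Perfect matchings and Hamiltonian cycles in the preferential attachment model, \emph{Random Structures Algorithms} 54 (2019).

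\bibitem{Guerra} F.~Guerra, Sum rules for the free energy in the mean field spin glass model, \emph{Fields Inst. Commun.} 30 (2001).

\bibitem{GT} F.~Guerra, F.~L.~Toninelli, The thermodynamic limit in mean field spin glass models, \emph{Comm. Math. Phys.} 230 (2002).

\bibitem{JKS} A.~Jagannath, J.~Ko, S.~Sen, A connection between MAX $\kappa$-CUT and the inhomogeneous Potts spin glass in the large degree limit, arXiv:1703.03455.

\bibitem{LM} L.~Lichev, D.~Mitsche, On the modularity of 3-regular random graphs and random graphs with given degree sequences, arXiv:2007.15574.

\bibitem{MRSS} C.~McDiarmid, K.~Rybarczyk, F.~Skerman, M.~Sulkowska, Note on edge expansion and modularity in preferential attachment graphs, arXiv:2601.05953.

\bibitem{MS} C.~McDiarmid, F.~Skerman, Modularity of regular and treelike graphs, \emph{J. Complex Netw.} 6 (2018).

\bibitem{survey} C.~McDiarmid, F.~Skerman, Modularity and random graphs, arXiv:2509.22066.

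\bibitem{MPS} M.~Mihail, C.~Papadimitriou, A.~Saberi, On certain connectivity properties of the Internet topology, \emph{J. Comput. System Sci.} 72 (2006).

\bibitem{NG} M.~E.~J.~Newman, M.~Girvan, Finding and evaluating community structure in networks, \emph{Phys. Rev. E} 69 (2004).

\bibitem{PPR} L.~Ostroumova Prokhorenkova, P.~Pra{\l}at, A.~Raigorodskii, Modularity of complex networks models, \emph{Internet Math.} (2017); arXiv:1701.03141.

\bibitem{RB1} J.~Reichardt, S.~Bornholdt, Statistical mechanics of community detection, \emph{Phys. Rev. E} 74 (2006).

\bibitem{RB2} J.~Reichardt, S.~Bornholdt, Partitioning and modularity of graphs with arbitrary degree distribution, arXiv:cond-mat/0606295.

\bibitem{RS} K.~Rybarczyk, M.~Sulkowska, Modularity of preferential attachment graphs, \emph{STACS 2026}, LIPIcs 364, Article 76; arXiv:2501.06771.

\bibitem{Sen} S.~Sen, Optimization on sparse random hypergraphs and spin glasses, arXiv:1606.02365.

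\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Wormald} N.~C.~Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
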